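\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\fg{{\mathfrak g}}
\def\fgc{\mathfrak{g}_\CC}
\def\sch{\mathscr{S}}
\def\sg{\mathscr{S}\fgc}
\def\<{\langle}
\def\>{\rangle}
\def\Mob{\textup{M\"ob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short classification of ground states of loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a compact simple Lie algebra and $\sch\fg$ the Lie algebra of
$\fg$-valued Schwartz functions on $\RR$. Tanimoto determined the
translation-invariant 2-cocycles of $\sch\fg$ and showed that its ground state
representations are the restrictions of the vacuum representations of the loop
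algebra $L\fg$. We give a short proof of both results. The integrality of the
level is obtained on the line from one commutator computation, without first
extending the representation to the circle.
\end{abstract}

\section{Introduction}
Let $G$ be a compact, simple, simply connected Lie group with Lie algebra $\fg$.
Its loop algebra $L\fg$ has one unitary vacuum representation at each
nonnegative integer level. Removing a point from the circle singles out the
subalgebra $\sch\fg$ of Schwartz functions on the line, whose natural symmetry
is translation. A ground state representation of $\sch\fg$ is one in which
translations have positive spectrum and fix a unique vector, which is cyclic.
Tanimoto \cite{T} proved that such a representation is determined by its level
and that the level is an integer. It is then a vacuum representation, and in
particular it extends to $L\fg$. Our purpose is to give a simpler proof of this
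result (Theorem \ref{main}) under the same hypotheses.

In \cite{T}, cocycles are classified by proving locality, averaging over $G$ and
expanding in Fourier series on intervals. The $n$-point functions are computed
recursively by cutting test functions near momentum zero, and removing the
cutoff takes two convergence lemmas. The $n$-point functions are then shown to
be dilation invariant and are extended to M\"obius invariant distributions on
the circle, following Buchholz and Schulz-Mirbach \cite{BS}. The reconstruction
theorem yields a representation of $L\fg$, whose level is an integer by
Garland's theorem \cite{Garland}. Janssens and Neeb \cite[Section 9.1]{JN} later
treated the group of compactly supported maps, building on Tanimoto's
classification.

The proof below has four steps.
\begin{enumerate}
\item The Fourier kernel of a cocycle satisfies an additive functional equation,
so it is an affine function of the momentum.
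\item Once the one-point function is subtracted, positivity of energy makes this
kernel vanish at zero and gives the two-point function.
\item For two representations of the same level, the first nonzero difference of
$n$-point functions would be symmetric, which positivity of energy forbids.
\item One explicit operator $e$ of the representation satisfies
$\|e^n\Omega\|^2=4^{-n}n!\,c(c-1)\cdots(c-n+1)$, so the level $c$ is an integer.
\end{enumerate}
These steps use no conformal symmetry and no representation theory of affine
algebras. The classical vacuum representations enter only as the examples named
in the theorem.

Several ideas come from earlier work. Step 1 is a continuous version of the
computation with Fourier modes in \cite[Proposition 4.2.4]{PS}; see \cite{NW}
for general current algebras. The use of positivity at small momenta to
eliminate the one-point function is Tanimoto's. That commutators and the
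spectrum condition determine vacuum expectation values is the principle behind
the theorems of Jost--Schroer \cite{SW} and L\"uscher--Mack \cite{FST}. The norm
formula in step 4 is modelled on the familiar one for affine algebras
\cite{Kac}. What we add is mainly the use of symmetry in place of momentum
cutoffs, and a derivation of that norm formula inside the Schwartz algebra.

Sections 2 and 3 contain the definitions and the examples. Step 1 is carried out
in Section 4 and the other steps in Section 5. Section 6 comments on the method.

\section{Preliminaries on the loop algebra $L\fg$}
Let $*$ be the antilinear involution of $\fgc$ with $x^*=-x$ for $x\in\fg$. Fix
an $\mathfrak{sl}_2$-triple $E$, $F=E^*$, $H=[E,F]$ for the highest root, and
normalize the invariant symmetric form by $(E|F)=1$. Then $(x|x^*)>0$ for
$x\ne0$, and
\[
[H,E]=2E,\qquad (E|E)=(H|E)=0 .
\]
For $\fgc$-valued functions, the bracket and the involution are pointwise. A
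2-cocycle on a Lie algebra of such functions is an antisymmetric bilinear form
$\omega$ with
\begin{equation}\label{jacobi}
\omega([\xi,\eta],\zeta)=\omega(\xi,[\eta,\zeta])+\omega(\eta,[\zeta,\xi]).
\end{equation}
A \emph{projective unitary representation} with cocycle $\omega$ is a linear map
$\pi$ into the endomorphisms of a dense subspace $V$ of a Hilbert space $\cH$
such that
\begin{equation}\label{rep}
\pi([\xi,\eta])=[\pi(\xi),\pi(\eta)]+\omega(\xi,\eta),\qquad
\<\pi(\xi)v,v'\>=\<v,\pi(\xi^*)v'\>.
\end{equation}
Inner products are linear in the first variable. On
$L\fgc=C^\infty(S^1,\fgc)$ the basic cocycle is
\[
\omega_1(\xi,\eta)=\frac1{2\pi i}\int(\xi\,|\,d\eta),
\]
and a representation has \emph{level} $c$ if its cocycle is $c\omega_1$.

The next two classical results are needed only for the existence half of the
classification. For the first see \cite{Garland}, \cite{GW} and
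\cite[Chapter 9]{PS}; for the second see \cite[Appendix B]{GL}. We write
$\Mob\cong PSL(2,\RR)$ for the M\"obius group.

\begin{theorem}\label{vacuum}
For each integer $c\ge0$ there is a projective unitary representation $\pi_c$ of
$L\fgc$ of level $c$, the vacuum representation, with the following properties.
Its matrix coefficients are continuous, and its domain is generated by a unit
vector $\Omega$ annihilated by $x\otimes z^k$ for $k\ge0$. It is covariant under
a strongly continuous unitary representation of $\Mob$ fixing $\Omega$, whose
rotation generator $L_0$ is nonnegative with kernel $\CC\Omega$.
\end{theorem}

\begin{theorem}\label{moebius}
In a strongly continuous unitary representation of $\Mob$ with $L_0\ge0$, the
generator of translations is nonnegative, and every translation-invariant vector
is $\Mob$-invariant.
\end{theorem}

\section{Preliminaries on the Schwartz algebra $\sch\fg$}
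Let $\sch$ be the space of complex Schwartz functions on $\RR$, and put
$\sg=\fgc\otimes\sch$. The substitution $z=(t-i)/(t+i)$ embeds $\sg$
continuously in $L\fgc$, as the loops vanishing to infinite order at $z=1$.
Translations act by $\xi_a(t)=\xi(t-a)$. We normalize the Fourier transform by
$f(t)=\int\hat f(p)e^{-ipt}\,dp$, so that
\[
\widehat{fg}=\hat f*\hat g,\qquad \widehat{f_a}(p)=e^{ipa}\hat f(p),\qquad
\omega_1(\xi,\eta)=\int p\,\bigl(\hat\xi(p)\,\big|\,\hat\eta(-p)\bigr)\,dp .
\]
A translation-invariant distribution is a constant. Hence the
translation-invariant continuous linear functionals on $\sg$ are
\[
\psi_\lambda(\xi):=\lambda(\hat\xi(0)),\qquad \lambda:\fgc\to\CC\ \text{linear}.
\]

The following is the class of representations studied in \cite{T}.

\begin{definition}
A projective unitary representation $\pi$ of $\sg$ on $V\subset\cH$ is a
\emph{ground state representation} if
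\begin{itemize}
\item $\xi\mapsto\<\pi(\xi)v,v'\>$ is continuous for all $v,v'\in V$;
\item $U(a)\pi(\xi)U(a)^*=\pi(\xi_a)$ for a unitary group $U(a)=e^{iaP}$ with
$P\ge0$;
\item $\ker P=\CC\Omega$ for a unit vector $\Omega$ which generates $V$
algebraically.
\end{itemize}
Its \emph{one-point function} is $\psi(\xi)=\<\pi(\xi)\Omega,\Omega\>$. We call
$\pi$ \emph{centred} if $\psi=0$.
\end{definition}

\begin{remark}\label{automatic}
By \eqref{rep},
$\omega(\xi,\eta)=\psi([\xi,\eta])-\<[\pi(\xi),\pi(\eta)]\Omega,\Omega\>$. Thus
the cocycle of a ground state representation is separately continuous and
translation-invariant.
\end{remark}

\begin{lemma}\label{existence}
The restriction of $\pi_c$ to $\sg$, on the subspace $V$ which it generates from
$\Omega$, is a centred ground state representation on the same Hilbert space.
\end{lemma}
\begin{proof}
The one-point function vanishes, since for each $k$ either $x\otimes z^k$ or its
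adjoint annihilates $\Omega$. By Theorems \ref{vacuum} and \ref{moebius}, only
the density of $V$ remains, and this is the usual Reeh--Schlieder argument. Let
$v'\perp V$, and let $v=\pi_c(\eta_1)\cdots\pi_c(\eta_n)\Omega$, where the
supports of the loops $\eta_j$ do not cover $S^1$. For $\theta$ in some interval
the rotated supports avoid $z=1$, so $\<e^{i\theta L_0}v,v'\>=0$ there. This
function of $\theta$ extends holomorphically to the upper half-plane,
continuously up to the boundary, so it vanishes identically. By a partition of
unity such vectors $v$ span the domain of $\pi_c$. Hence $v'=0$.
\end{proof}

\section{Classification of translation-invariant 2-cocycles}

\begin{theorem}\label{cocycle}
Every separately continuous translation-invariant 2-cocycle on $\sg$ has the
form
\begin{equation}\label{form}
\omega(\xi,\eta)=c\,\omega_1(\xi,\eta)+\psi_\lambda([\xi,\eta])
\end{equation}
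for a unique $c\in\CC$ and a unique linear functional $\lambda$ on $\fgc$.
\end{theorem}
\begin{proof}
By the kernel theorem and translation invariance,
\[
\omega(x\otimes f,y\otimes g)=\int B_p(x,y)\hat f(p)\hat g(-p)\,dp
\]
for a unique tempered distribution $p\mapsto B_p$ with values in the bilinear
forms on $\fgc$, and $B_p(x,y)=-B_{-p}(y,x)$. For the elements $x\otimes f$,
$y\otimes g$, $w\otimes h$, the identity \eqref{jacobi} says that
\begin{equation}\label{cauchy}
B_{p+q}([x,y],w)=B_p(x,[y,w])+B_q(y,[w,x])
\end{equation}
holds when tested against $\hat f(p)\hat g(q)\hat h(-p-q)$. Taking
$\hat f,\hat g$ of compact support and $\hat h=1$ on a large interval, we obtain
\eqref{cauchy} as an identity of distributions on $\RR^2$.

Apply $\partial_p\partial_q$. The right side disappears, and since
$[\fgc,\fgc]=\fgc$ we get $B''=0$. Thus $B_p=\beta_0+p\beta_1$. The coefficient
of $p$ in \eqref{cauchy} says that $\beta_1$ is invariant, so
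$\beta_1(x,y)=c\,(x|y)$ by Schur's lemma. The constant term says that the
antisymmetric form $\beta_0$ is a 2-cocycle on $\fgc$. By Whitehead's lemma
$H^2(\fgc,\CC)=0$, so $\beta_0(x,y)=\lambda([x,y])$. This proves \eqref{form},
and $B$ determines $c$ and $\lambda$.
\end{proof}

So $\omega$ equals $c\omega_1$ up to a coboundary. If $\omega$ is $G$-invariant,
then so is $\lambda$ by uniqueness, whence $\lambda=0$ and $\omega=c\omega_1$.

\section{Classification of ground state representations}
Say that a function of $a\in\RR$ has \emph{positive frequency} if it equals
$\int e^{ipa}\,d\mu(p)$ for a finite complex measure $\mu$ concentrated on the
open half-line $(0,\infty)$. Define \emph{negative frequency} likewise with
$(-\infty,0)$. The function determines $\mu$, so only the zero function has both
properties.

If $\pi$ is centred, then $\pi(\xi)\Omega\perp\ker P$ and
$\pi(\xi_a)\Omega=U(a)\pi(\xi)\Omega$. The spectral theorem therefore gives, for
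all $\xi\in\sg$ and $v\in\cH$,
\begin{equation}\label{frequency}
\begin{aligned}
a&\mapsto\<\pi(\xi_a)\Omega,v\>&&\text{has positive frequency,}\\
a&\mapsto\<v,\pi(\xi_a)\Omega\>&&\text{has negative frequency.}
\end{aligned}
\end{equation}

\begin{lemma}\label{twopoint}
A centred ground state representation has cocycle $c\omega_1$ for some $c\ge0$,
and
\begin{equation}\label{norm}
\|\pi(x\otimes f)\Omega\|^2=c\,(x|x^*)\int_0^\infty p\,|\hat f(p)|^2\,dp .
\end{equation}
In particular, $\pi(x\otimes f)\Omega$ depends only on the values of $\hat f$ on
$(0,\infty)$.
\end{lemma}
\begin{proof}
By Remark \ref{automatic} the cocycle has the form \eqref{form}. Put
$\xi=x\otimes f$ and $b(p)=cp\,(x|x^*)+\lambda([x,x^*])$. Taking the expectation
of \eqref{rep} in $\Omega$, we find
\begin{align*}
\int e^{ipa}\,b(p)|\hat f(p)|^2\,dp&=\omega(\xi_a,\xi^*)\\
&=\<\pi(\xi_a)\Omega,\pi(\xi)\Omega\>-\<\pi(\xi^*)\Omega,\pi(\xi_a^*)\Omega\>.
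\end{align*}
The two inner products are Fourier transforms of positive measures, concentrated
on $(0,\infty)$ and $(-\infty,0)$ respectively by \eqref{frequency}. Since $f$
is arbitrary, $b(p)\ge0$ for $p>0$ and $b(p)\le0$ for $p<0$. Hence $b(0)=0$ and
$c\ge0$. Polarizing the identity $\lambda([x,x^*])=0$ shows that $\lambda$
vanishes on $[\fgc,\fgc]=\fgc$. Finally, the first of the two measures is
$b(p)|\hat f(p)|^2dp$ on $(0,\infty)$, and its total mass gives \eqref{norm}.
\end{proof}

\begin{lemma}\label{unique}
Two centred ground state representations with the same cocycle are unitarily
equivalent.
\end{lemma}
\begin{proof}
Let $D_n(\xi_1,\dots,\xi_n)$ be the difference of their $n$-point functions
$\<\pi(\xi_1)\cdots\pi(\xi_n)\Omega,\Omega\>$. We have $D_0=D_1=0$. Let $n\ge2$
and assume $D_{n-1}=D_{n-2}=0$. By \eqref{rep}, exchanging two adjacent
arguments changes $D_n$ by a value of $D_{n-1}$ and a multiple of a value of
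$D_{n-2}$. So $D_n$ is symmetric, and in particular
\[
D_n(\xi_1,\dots,\xi_{n-1},\eta_a)=D_n(\eta_a,\xi_1,\dots,\xi_{n-1}).
\]
By \eqref{frequency}, the left side has positive frequency in $a$ and the right
side has negative frequency. Hence $D_n=0$.

All $n$-point functions thus agree. Matching the vectors
$\pi(\xi_1)\cdots\pi(\xi_n)\Omega$ of the two representations defines a unitary
which intertwines the representations and the translations.
\end{proof}

\begin{lemma}\label{integer}
The level $c$ of a centred ground state representation is an integer.
\end{lemma}
\begin{proof}
Write $x(f)$ for $\pi(x\otimes f)$. The operators $E(f)$ commute with each
other, because $(E|E)=0$. Choose any $u\in\sch$ with $\hat u(p)=\exp(-p)$ for
$p\ge0$, and put $e=E(u)$. We shall prove
\begin{equation}\label{recursion}
\|e^n\Omega\|^2=\tfrac14\,n(c-n+1)\,\|e^{n-1}\Omega\|^2\qquad(n\ge1).
\end{equation}
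This suffices: if $c\ge0$ is not an integer, \eqref{recursion} makes
$\|e^n\Omega\|^2$ positive for $n\le\lfloor c\rfloor+1$ and negative for
$n=\lfloor c\rfloor+2$.

Let $g$ be a function such that $\hat g\in C_c^\infty(0,\infty)$ is real and
\begin{equation}\label{constraint}
\int_0^\infty\hat g(q)\exp(-q)\,dq=0,
\end{equation}
and put $m=\int_0^\infty q\,\hat g(q)\exp(-q)\,dq$. For $p\ge0$ we have
$\widehat{u^2}(p)=(p+K)\exp(-p)$, where
$K=2\int_{-\infty}^0\hat u(s)\exp(s)\,ds$. The formula
$\widehat{\bar gf}(p)=\int\hat g(q)\hat f(p+q)\,dq$ and \eqref{constraint} then
give
\[
\widehat{\bar g}(p)=0,\qquad \widehat{\bar gu}(p)=0,\qquad
\widehat{\bar gu^2}(p)=m\,\hat u(p)\qquad(p\ge0).
\]
By Lemma \ref{twopoint}, therefore,
\[
F(\bar g)\Omega=0,\qquad H(\bar gu)\Omega=0,\qquad E(\bar gu^2)\Omega=m\,e\Omega .
\]
The relations \eqref{rep} give $[F(\bar g),e]=cm-H(\bar gu)$ and
$[[F(\bar g),e],e]=-2E(\bar gu^2)$, and the last operator commutes with $e$.
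Hence
\begin{align*}
F(\bar g)e^n\Omega
&=e^nF(\bar g)\Omega+n\,e^{n-1}\bigl(cm-H(\bar gu)\bigr)\Omega
 -n(n-1)\,e^{n-2}E(\bar gu^2)\Omega\\
&=m\,n(c-n+1)\,e^{n-1}\Omega ,
\end{align*}
where the third term is absent if $n=1$. Take the inner product with
$e^{n-1}\Omega$. Since $E(g)$ commutes with $e$, the result is
\begin{equation}\label{paired}
\bigl\<F(\bar u)^{n-1}e^n\Omega,\;E(g)\Omega\bigr\>
=m\,n(c-n+1)\,\|e^{n-1}\Omega\|^2 .
\end{equation}

Consider the real Hilbert space $L^2((0,\infty),q\,dq)$. On its dense subspace
$C_c^\infty(0,\infty)$ the functional in \eqref{constraint} is unbounded,
because $\int_0^\infty \exp(-2q)\,dq/q=\infty$. Its kernel is therefore dense,
and we may let $\hat g\to\exp(-q)$ in this space subject to \eqref{constraint}.
Then $E(g)\Omega\to e\Omega$ by \eqref{norm}, and
$m\to\int_0^\infty q\exp(-2q)\,dq=\frac14$. The first vector in \eqref{paired}
does not depend on $g$, so \eqref{paired} tends to \eqref{recursion}.
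\end{proof}

\begin{theorem}[Tanimoto]\label{main}
A ground state representation of $\sg$ of level $c$ exists if and only if $c$ is
a nonnegative integer. It is unitarily equivalent to the restriction of the
vacuum representation $\pi_c$, and so it extends to $L\fgc$.

More generally, if $\pi$ is any ground state representation, its cocycle has the
form \eqref{form} with $c$ a nonnegative integer, its one-point function is
$\psi_\lambda$, and $\pi-\psi_\lambda$ is equivalent to the restriction of
$\pi_c$. Thus the cocycle determines $\pi$ up to unitary equivalence.
\end{theorem}
\begin{proof}
Existence is Lemma \ref{existence}. Conversely, let $\pi$ be a ground state
representation. Its cocycle has the form \eqref{form} by Remark \ref{automatic}
and Theorem \ref{cocycle}. Its one-point function is translation-invariant, so
$\psi=\psi_\nu$ for some $\nu$. Since $\psi(\xi^*)=\overline{\psi(\xi)}$, the
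operators $\pi(\xi)-\psi(\xi)$ form a centred ground state representation on
$V$, with cocycle $c\omega_1+\psi_{\lambda-\nu}([\cdot,\cdot])$. By Lemma
\ref{twopoint} and the uniqueness in Theorem \ref{cocycle}, $\nu=\lambda$ and
$c\ge0$. By Lemma \ref{integer}, $c$ is an integer. By Lemmas \ref{existence}
and \ref{unique}, $\pi-\psi_\lambda$ is equivalent to the restriction of
$\pi_c$. The first assertion is the case $\lambda=0$.
\end{proof}

Level $0$ gives the trivial representation on $\CC\Omega$, by \eqref{norm}.
Leaving it aside, one obtains the positive integers listed in \cite{T}.

\section{Concluding remarks: the line and the circle}
The choice of $u$ in Lemma \ref{integer} is suggested by the circle. There,
integrality is read off from the powers of $E\otimes z^{-1}$, which does not
belong to $\sg$. However,
\[
\int_0^\infty \exp(-p-ipt)\,dp=\tfrac12\,(1-z^{-1}),
\]
so $u$ has the same Fourier transform as $-\frac12z^{-1}$ at positive momenta.
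Because the operators $E(f)$ commute, the remaining momenta do not affect the
vectors $E(f)^n\Omega$, and we are free to use them to make $u$ rapidly
decreasing. This is why the representation need not be extended beforehand.

Lemma \ref{unique} uses neither the structure of $\sg$ nor the continuity of
$\pi$. Its proof applies to any $*$-Lie algebra with a one-parameter group of
automorphisms.

\begin{thebibliography}{99}
\bibitem{BS} D. Buchholz and H. Schulz-Mirbach, Haag duality in conformal
quantum field theory, \emph{Rev. Math. Phys.} 2 (1990), 105--125.
\bibitem{FST} P. Furlan, G. M. Sotkov and I. T. Todorov, Two-dimensional
conformal quantum field theory, \emph{Riv. Nuovo Cimento} 12 (1989), no.~6,
1--202.
\bibitem{Garland} H. Garland, The arithmetic theory of loop algebras,
\emph{J. Algebra} 53 (1978), 480--551.
\bibitem{GW} R. Goodman and N. R. Wallach, Structure and unitary cocycle
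representations of loop groups and the group of diffeomorphisms of the circle,
\emph{J. Reine Angew. Math.} 347 (1984), 69--133.
\bibitem{GL} D. Guido and R. Longo, The conformal spin and statistics theorem,
\emph{Commun. Math. Phys.} 181 (1996), 11--35.
\bibitem{JN} B. Janssens and K.-H. Neeb, \emph{Positive Energy Representations
of Gauge Groups I: Localization}, Mem. Eur. Math. Soc. 9, EMS Press, 2024;
arXiv:2108.03501.
\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{NW} K.-H. Neeb and F. Wagemann, The second cohomology of current
algebras of general Lie algebras, \emph{Canad. J. Math.} 60 (2008), 892--922;
arXiv:math/0511260.
\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University
Press, 1986.
\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics,
and All That}, Benjamin, 1964.
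\bibitem{T} Y. Tanimoto, Ground state representations of loop algebras,
\emph{Ann. Henri Poincar\'e} 12 (2011), 805--827; arXiv:1005.0270.
\end{thebibliography}

\end{document}
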